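\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand\pr{\mathbb P}
\newcommand\ex{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\Move{\texttt{Move}}

\title{Cuckoo hashing is linear under any schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walzer [ESA 2022] proved that random walk insertions into a cuckoo hash table take linear total time under an arbitrary concurrent schedule, provided that the load is below the peeling threshold.
Bell and Frieze [FOCS 2024] reached the higher load threshold for sequential insertions of fresh keys.
We prove that, up to the load threshold, $I$ insertions into a table with $n$ buckets take $O(n+I)$ steps even if an adversary who knows the hash values controls the schedule and deletes and reinserts keys at will.
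The result covers deterministic round robin eviction as well as the random walk.
It holds for any number of hash functions and any bucket size, except for two hash functions with buckets of size one, where it is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A cuckoo hash table consists of $n$ buckets with room for $\ell$ keys each, and every key must be stored in one of $d$ buckets determined by its hash values~\cite{DW,FPSS,PR}.
Two questions arise: how many keys fit into such a table, and how long does it take to put them there?
The first has been answered completely.
There is a sharp {\em load threshold} up to which a placement of all keys is likely to exist, and its value is known for all $d$ and $\ell$~\cite{CSW,DGMMPR,FR,FKP,Lelarge}.

The second question concerns the following local search procedure.
\begin{quote}
A key that has no place enters one of its buckets.
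If this bucket was full, one of its occupants is evicted and in turn has no place.
\end{quote}
Mitzenmacher's survey~\cite{Mitz} asked for an analysis of this procedure, and also for analyses of parallel constructions of the table.
After a long line of work, Bell and Frieze~\cite{BF} proved for $\ell=1$ and $d\geq3$ that an insertion takes constant expected time up to the load threshold.
Their theorem concerns a single random walk that starts from hash values independent of the current table.
This leaves three common situations open.

First, many insertions may run at once and interfere with each other.
Here Walzer~\cite{Walzer} obtained a linear bound on the total work, but only below the {\em peeling threshold}.
For $\ell=1$ the peeling and load thresholds are about $0.818$ and $0.918$ if $d=3$, and $0.772$ and $0.977$ if $d=4$; as $d\to\infty$ they tend to $0$ and $1$.
Second, a key may be deleted and inserted again, in which case the table depends on its hash values.
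Reinsertions are expressly excluded in~\cite{BF}, and the bound of~\cite{FPS} that does apply to them is polylogarithmic.
Third, the procedure need not be random.
For instance, in the parallel table of~\cite{Alcantara} an evicted key simply proceeds to its next hash function.
In this paper we prove a linear bound up to the load threshold in all three situations at once.

\subsection{The main result}
Let $X$ be a set of $m$ keys and let $Y$ be a set of $n$ buckets.
The hash values $h_i(x)\in Y$ for $x\in X$ and $i\in[d]$ are independent and uniformly distributed.
A {\em placement} assigns each key $x$ to one of $h_1(x),\ldots,h_d(x)$ so that no bucket receives more than $\ell$ keys.
The load threshold $c^*_{d,\ell}\leq1$ is the supremum of all $c$ such that $\lfloor c\ell n\rfloor$ keys have a placement with probability $1-o(1)$ as $n\to\infty$.

An {\em eviction rule} consists of an irreducible doubly stochastic $d\times d$ matrix $\Pi$ and a probability distribution $p$ on $[\ell]$ with $p_1>0$.
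A key that last used hash function $i$ next uses hash function $i'$ with probability $\Pi(i,i')$, and a full bucket evicts its $j$-th oldest occupant with probability $p_j$.
There are two main examples.
\begin{description}
\item[Random walk] $i'$ is uniform on $[d]\setminus\{i\}$ (or on $[d]$) and $p$ is uniform.
\item[Round robin] $i'\equiv i+1\pmod d$ and the oldest occupant is evicted.
\end{description}

The table is operated by an {\em adversary}, who knows the hash values and the entire past but not the future random choices of the rule.
In each step the adversary inserts a key of $X$, deletes one, or lets one of the keys without a place move; Section~\ref{sec_pre} gives the details.
Let $I_t$ be the number of insertions, including reinsertions, among the first $t$ steps.

\begin{theorem}\label{thm_main}
Let $d\geq2$ and $\ell\geq1$ with $(d,\ell)\neq(2,1)$, let $0<c<c^*_{d,\ell}$ and fix an eviction rule.
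There exist $C,\kappa>0$ such that for $m\leq c\ell n$ the hash values have the following property with probability $1-O(1/n)$.
For every initial state and every adversary, with probability at least $1-\exp(-\kappa n)$ every step $t$ that is performed satisfies
\begin{align}\label{eq_main}
t\leq C(n+I_t).
\end{align}
Moreover, if the adversary makes at most $I$ insertions, the expected number of steps is at most $C(n+I)$.
\end{theorem}

Thus, inserting all $m$ keys concurrently takes $O(n)$ work under any schedule, which extends Walzer's bound from the peeling threshold to the load threshold.
No larger load is possible, because there is then no placement.
Furthermore, reinsertions take constant amortised time over runs of unlimited length.
Since round robin makes no random choices, for this rule~\eqref{eq_main} holds in {\em every} run once the hash values have the stated property.

The set $X$ is fixed before the hash values are drawn, as an adversary could otherwise pick colliding keys.
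If the operations do not depend on the hash values, the total number of distinct keys may far exceed the capacity of the table.

\begin{corollary}\label{cor_main}
Let $d,\ell,c$ and the eviction rule be as in Theorem~\ref{thm_main}.
Fix a sequence of $N\geq n$ insertions and deletions of keys from an arbitrary universe, with reinsertions allowed, that starts from the empty table and never has more than $c\ell n$ keys present.
Then for any adversarial scheduling of the moves, the total number of steps is $O(N)$ with probability $1-O(N/n^2)$.
\end{corollary}

Section~\ref{sec_strategy} reduces both results to three propositions and discusses related work.
The propositions are proved in Sections~\ref{sec_graph}--\ref{sec_lock}.

\subsection{Preliminaries and notation}\label{sec_pre}
In a {\em state} of the table each key is {\em absent}, {\em pending} or {\em stored}.
A key $x$ that is not absent has an {\em index} $\iota(x)\in[d]$, and a stored key lies in bucket $h_{\iota(x)}(x)$.
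Each bucket keeps a list of its at most $\ell$ stored keys, oldest first.
A pending key moves as follows.

\medskip
\noindent\hspace*{2em}\begin{minipage}{0.9\textwidth}
$\Move(x)$
\begin{enumerate}
\item Draw $i$ from the distribution $\Pi(\iota(x),\,\cdot\,)$, set $\iota(x)=i$ and let $y=h_i(x)$.
\item If $y$ is full, draw $j$ from $p$ and remove the $j$-th key from the list of $y$.
That key becomes pending and keeps its index.
\item Append $x$ to the list of $y$.
\end{enumerate}
\end{minipage}
\medskip

In each {\em step} the adversary, who may be randomised, does one of the following.
\begin{itemize}
\item Insert an absent key, which becomes pending with an index of the adversary's choice.
\item Delete a pending or stored key.
\item Put a pending key {\em directly} into one of its buckets that is not full, and set its index accordingly.
\item Call $\Move(x)$ for a pending key $x$.
\end{itemize}
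A uniformly random initial index gives the usual uniformly random first choice.
The third option covers implementations that look for a free place before evicting.
If the adversary halts, we pad the run with {\em idle} steps, which do not count as performed.

A call of \Move\ that finds its bucket full is an {\em eviction}.
We say that it {\em hits} this bucket and the evicted key.
All other steps, including idle ones, are {\em special}.

The {\em hash graph} $G$ is the bipartite multigraph on the {\em nodes} $X\cup Y$ that has an edge $(x,i)$ between $x$ and $h_i(x)$ for all $x\in X$ and $i\in[d]$.
For $S\subseteq Y$ let $\nu(S)$ be the number of keys whose $d$ hash values all lie in $S$.

Throughout, $(d,\ell)\neq(2,1)$, $m\leq\ell n$ and $n$ is large.
Constants may depend on $d,\ell,c,\Pi,p$.
We use the following standard bounds~\cite[Chapter~2]{JLR}.
By Azuma's inequality, a sum of $N$ martingale differences of absolute value at most $a$ is at most $-u$ with probability at most $\exp(-u^2/(2Na^2))$.
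Consequently, a function of $N$ independent variables that changes by at most one when one variable is changed deviates from its mean by $u$ or more with probability at most $2\exp(-u^2/(2N))$.
By the Chernoff bound, a sum of independent indicators with mean at most $\mu$ exceeds $2\mu$ with probability at most $\exp(-\mu/3)$.

\section{Proof strategy}\label{sec_strategy}

\noindent
The analyses in~\cite{BF,FPS} orient the hash graph according to the current table and show that many of the paths available to the walk lead to a free place.
This approach does not suit our setting.
The adversary can rearrange the table while a walk is under way, and under round robin only one path is available.

Instead we follow the analysis of \texttt{WalkSAT} on random 2-SAT by Berenbrink, Coja-Oghlan, Cooper, G\"otte, Hintze and Zakharov~\cite{BCCGHZ}.
They identify sub-formulas that are closed under unit propagation and therefore lock the algorithm in.
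Inside each of them they run Papadimitriou's argument~\cite{Papa} on the distance to a reference solution, which activity elsewhere cannot spoil.
The randomness of the formula serves only to show that the closed sub-formulas are small.

Above the peeling threshold we cannot expect to read small closed sets off the hash graph.
We therefore extract them from the run.
We show that a long run with few special steps locks itself into a set of buckets that is almost closed under evictions.
Below the load threshold such a set has to be small.
But a small set has a reference solution towards which the table drifts, and so it cannot keep the run busy for long.

\subsection{The hash graph}
We need only two properties of $G$.
Call $G$ {\em $s$-sparse} if every set $U$ of at most $3sn$ nodes spans at most $1.1|U|$ edges.
Say that $G$ has {\em $(s,\gamma)$-slack} if
\begin{align}\label{eq_slack}
\nu(S)&\leq\ell|S|-\gamma n&&\text{for all }S\subseteq Y\text{ with }|S|\geq sn.
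\end{align}
The following statement is proved in Section~\ref{sec_graph}.
For $\ell=1$ a version of the slack property appears in~\cite{FPS}.

\begin{proposition}\label{prop_graph}
For $0<c<c^*_{d,\ell}$ there exist $s,\gamma\in(0,1)$ such that for all $m\leq c\ell n$, with probability $1-O(1/n)$ the graph $G$ is $s$-sparse and has $(s,\gamma)$-slack.
\end{proposition}

In the next two propositions the graph is fixed, and probabilities refer to the rule and the adversary.

\subsection{Drift on a small set of buckets}
Sparsity prevents the evictions from staying within a small set.

\begin{proposition}\label{prop_drift}
There is an integer $L$ such that the following holds for every $s$-sparse $G$, every initial state and every adversary.
With probability at least $1-2^{-n}$, the first $Ln$ steps include at least $n$ special steps or hit more than $sn$ distinct buckets.
\end{proposition}

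The proof, in Section~\ref{sec_drift}, constructs a fractional reference solution for each small set of buckets.
The weighted agreement of the table with this solution has a positive drift, whichever key the adversary chooses to move.

\subsection{Locking the evictions in}
Suppose that a run goes on forever without special steps.
Then the buckets that are hit infinitely often almost surely form a closed set: they are full, and from some time on each of their occupants has all its hash values in the set.
The next proposition is a version of this observation for linear time.
It requires no assumption on $G$.

\begin{proposition}\label{prop_lock}
For every $\eps\in(0,1)$ and every integer $J\geq1$ there is an integer $B$ such that the following holds for every $G$, every initial state, every adversary and every integer $T\geq1$.
Divide the first $BT$ steps into $B$ {\em windows} of $T$ consecutive steps.
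With probability at least $1-B\exp(-\eps n/6)$, either more than $\eps n$ of these steps are special, or there are sets $A_0\subseteq A_1\subseteq\cdots\subseteq A_J\subseteq Y$ such that $A_0$ is the set of buckets hit in one of the windows and
\begin{align}\label{eq_lock}
\nu(A_{j+1})&\geq\ell(|A_j|-4\eps n)&&\text{for all }0\leq j<J.
\end{align}
\end{proposition}

We prove Proposition~\ref{prop_lock} in Section~\ref{sec_lock}.

\subsection{The running time}
Special steps can be charged to insertions.

\begin{fact}\label{fact_special}
If step $t$ is performed, then at most $2m+3I_t$ of the first $t$ steps are special.
\end{fact}
\begin{proof}
There are $I_t$ insertions and at most $m+I_t$ deletions.
Every other special step reduces the number of pending keys by one.
This number is at most $m$ initially and grows only through insertions, so there are at most $m+I_t$ such steps.
\end{proof}

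It remains to show that a constant fraction of the steps are special.

\begin{corollary}\label{cor_progress}
For $s,\gamma\in(0,1)$ there exist $\eps,\kappa'>0$ and an integer $\Lambda$ such that the following holds whenever $G$ is $s$-sparse and has $(s,\gamma)$-slack.
For every initial state and every adversary, the probability that at most $\eps n$ of the first $\Lambda n$ steps are special is at most $\exp(-\kappa'n)$.
\end{corollary}
\begin{proof}
Take $L$ from Proposition~\ref{prop_drift}.
Apply Proposition~\ref{prop_lock} with
\[
\eps=\gamma/(8\ell),\qquad J=\lceil2\ell/\gamma\rceil,\qquad T=Ln,
\]
and let $\Lambda=BL$.
Also apply Proposition~\ref{prop_drift} to each of the $B$ windows, conditionally on the past.
All conclusions hold with probability at least $1-B\exp(-\eps n/6)-B2^{-n}$.

Suppose that they hold and that at most $\eps n<n$ steps are special.
Then every window hits more than $sn$ buckets, so $|A_j|\geq|A_0|>sn$ for all $j$.
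Hence, \eqref{eq_slack} and \eqref{eq_lock} yield
\[
\ell|A_{j+1}|-\gamma n\geq\nu(A_{j+1})\geq\ell|A_j|-\gamma n/2 .
\]
Thus $|A_{j+1}|\geq|A_j|+\gamma n/(2\ell)$ for all $j<J$.
This gives $|A_J|>n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_graph} we may assume that $G$ is $s$-sparse and has $(s,\gamma)$-slack.
Divide the run into blocks of $\Lambda n$ steps, and call a block {\em slow} if at most $\eps n$ of its steps are special.
By Corollary~\ref{cor_progress} each block is slow with probability at most $\exp(-\kappa'n)$, given the past.
Let $\mathcal E_k$ be the event that at least half of the first $k$ blocks are slow.
A union bound over the sets of slow blocks shows that
\begin{align}\label{eq_slow}
\sum_{k\geq1}\pr[\mathcal E_k]\leq\sum_{k\geq1}2^k\exp(-\kappa'nk/2)\leq\exp(-\kappa'n/4).
\end{align}
If step $t\geq k\Lambda n$ is performed and $\mathcal E_k$ does not occur, then Fact~\ref{fact_special} implies
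\begin{align}\label{eq_k}
k\eps n/2<2\ell n+3I_t.
\end{align}
Suppose that no $\mathcal E_k$ occurs.
Taking $k=\lfloor t/(\Lambda n)\rfloor$, for which \eqref{eq_k} is trivial if $k=0$, we obtain
\[
t<(k+1)\Lambda n\leq\Lambda n+\frac{2\Lambda}{\eps}(2\ell n+3I_t).
\]
This proves~\eqref{eq_main} with $\kappa=\kappa'/4$.

Now suppose that there are at most $I$ insertions, and let $k_0=2(2\ell n+3I)/(\eps n)$.
For $k\geq k_0$, \eqref{eq_k} shows that step $k\Lambda n$ is performed only if $\mathcal E_k$ occurs.
Therefore, by~\eqref{eq_slow} the expected number of steps is at most $\Lambda n(k_0+2)=O(n+I)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Fix $c<c'<c^*_{d,\ell}$ and cut the sequence into $O(N/n)$ phases of at most $(c'-c)\ell n$ operations.
A phase lasts until the first operation of the next phase.
The set of keys that are present at some point of a given phase has size at most $c'\ell n$ and does not depend on the hash values.
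We apply Theorem~\ref{thm_main} to this set, with $c'$ in place of $c$.
Because the theorem holds for every initial state and every adversary, it is immaterial how earlier phases depended on the hash values.
Thus, each phase takes $O(n)$ steps with probability $1-O(1/n)$, and a union bound completes the proof.
\end{proof}

\subsection{Discussion}
For sequential random walk insertion with $\ell=1$, polylogarithmic bounds were obtained by Frieze, Melsted and Mitzenmacher~\cite{FMM} and, up to the load threshold, by Fountoulakis, Panagiotou and Steger~\cite{FPS}.
Frieze and Johansson~\cite{FJ} proved a constant bound for large $d$, and Frieze and Petti~\cite{FP} did so for $d=2$ and large $\ell$.
The constant bound of Bell and Frieze~\cite{BF} tolerates oblivious deletions, as long as no key returns and the number of keys ever inserted stays below the threshold.
Theorem~\ref{thm_main} and Corollary~\ref{cor_main} lift these restrictions.
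However, our bounds are amortised, so they do not imply the bound of~\cite{BF} for an individual insertion.
We are not aware of an earlier running time bound for round robin eviction near the load threshold.

The closest earlier work is that of Walzer~\cite{Walzer}, who studied the eviction process under an adversarial scheduler and measured its progress against a target placement.
His target is obtained by peeling the entire hash graph, which is why the argument ends at the peeling threshold.
We need targets only for small sets.
Weighted reference solutions also underlie the terminators of Alekhnovich and Ben-Sasson~\cite{AB}.
The correction term by which we handle round robin is a standard device in the study of rotor walks~\cite{HP}.

One can avoid some of the difficulties by changing the algorithm.
Khosla~\cite{Khosla} builds a static table in linear time with the help of labels, and Bell and Kuszmaul~\cite{BK} give a different insertion procedure for tables with buckets.
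Krapivin and Kuszmaul~\cite{KK} design a new table with strong worst-case guarantees for oblivious sequences of insertions and deletions.
Reinsertions can also be sidestepped by marking keys as deleted and rebuilding periodically.
Theorem~\ref{thm_main} shows that for constant amortised time the plain eviction procedure suffices.

The case $(d,\ell)=(2,1)$ has to be excluded.
Here the drift in Section~\ref{sec_drift} vanishes, as it does in Papadimitriou's walk, and the theorem indeed fails.
For any fixed $0<c<1/2$ and $m=\lfloor cn\rfloor$, with probability $1-o(1)$ the hash graph contains a path $x_0,y_0,x_1,\ldots,x_k,y_k,x_{k+1}$ with $k=\Omega(\log n)$~\cite{Luczak}.
Let an evicted key always go to its other bucket.
Store $x_i$ in $y_{i-1}$ for $1\leq i\leq k$ and leave $y_k$ empty.
Inserting $x_0$ into $y_0$ causes $k$ evictions.
After $x_0$ is deleted, inserting $x_{k+1}$ into $y_k$ causes another $k$, and deleting $x_{k+1}$ restores the initial state.
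Thus, the adversary can force $\Omega(\log n)$ steps per insertion forever.

Our constant is large: at distance $\delta$ below the load threshold the proof gives $C=\exp(O(\delta^{-1}\log\delta^{-1}))$.
We leave open whether a polynomial bound holds against our adversary.
Another question is the number of synchronous rounds needed to insert all keys in parallel.
Theorem~\ref{thm_main} implies only that $O(n/r)$ keys are still pending after $r$ rounds.

\section{Proof of Proposition~\ref{prop_graph}}\label{sec_graph}

\noindent
Both properties are preserved when keys are removed, so we may assume that $m=\lfloor c\ell n\rfloor$.

\begin{lemma}\label{lem_sparse}
There is $s\in(0,1)$, depending only on $d$ and $\ell$, such that $G$ is $s$-sparse with probability $1-O(1/n)$.
\end{lemma}
\begin{proof}
For $1\leq u\leq3sn$ let $k=\lfloor1.1u\rfloor+1$.
There are at most $(\mathrm e(\ell+1)n/u)^u$ sets $U$ of $u$ nodes, and at most $2^{du}$ ways to select $k$ edges incident with the keys in $U$.
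Each selected edge ends in $U$ with probability at most $u/n$, independently.
Hence, with $a=\mathrm e(\ell+1)2^d$, the probability that some $u$ nodes span more than $1.1u$ edges is at most
\[
a^u(u/n)^{\lfloor u/10\rfloor+1}.
\]
For $u<20$ this is $O(1/n)$.
For $u\geq20$ the exponent is at least $1+u/20$.
If we choose $s$ so that $a(3s)^{1/20}\leq1/2$, the bound is therefore at most $2^{-u}u/n$.
Summing over $u$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem_slack}
For every $s\in(0,1)$ there is $\gamma\in(0,1)$ such that $G$ has $(s,\gamma)$-slack with probability $1-\exp(-\Omega(n))$.
\end{lemma}
\begin{proof}
Let $c'=(c+c^*_{d,\ell})/2$, $m'=\lfloor c'\ell n\rfloor$ and $\gamma=\min\{1/2,(c'-c)\ell s^d/4\}$.
Define
\[
Z=\max\{\nu(S)-\ell|S|:S\subseteq Y,\ |S|\geq sn\}.
\]
Given $G$, fix a set $S$ that attains the maximum, and add $m'-m$ keys with fresh hash values.
The number of new keys whose hash values all lie in $S$ is binomial with mean at least $(m'-m)s^d\geq(4\gamma-o(1))n$.
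Hence, it is at least $3\gamma n$ with probability $1-o(1)$, uniformly in $G$.
If this happens and $Z>-3\gamma n$, then more than $\ell|S|$ keys are confined to $S$, and the $m'$ keys have no placement.
Since $c'<c^*_{d,\ell}$, we conclude that $\pr[Z>-3\gamma n]=o(1)$.

Changing the hash values of one key changes $Z$ by at most one.
Therefore,
\[
\pr[|Z-\ex Z|\geq\gamma n]\leq2\exp(-\gamma^2n/(2\ell)).
\]
Together the two estimates show that $\ex Z\leq-2\gamma n$.
Applying the second one again, we obtain $\pr[Z>-\gamma n]\leq2\exp(-\gamma^2n/(2\ell))$.
\end{proof}

Proposition~\ref{prop_graph} follows from Lemmas~\ref{lem_sparse} and~\ref{lem_slack}.

\section{Proof of Proposition~\ref{prop_drift}}\label{sec_drift}

\noindent
Let $G$ be $s$-sparse and fix $S\subseteq Y$ with $|S|\leq sn$.
We begin with the reference solution.
Informally, $b(x,i)$ is the extent to which bucket $h_i(x)$ is reserved for $x$.

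\begin{lemma}\label{lem_ref}
There is a function $b:X\times[d]\to[0,1]$ such that
\begin{align}\label{eq_ref}
\sum_{i=1}^db(x,i)&\geq d-1.1\quad\text{for all }x\in X,&
\sum_{(x,i):\,h_i(x)=y}b(x,i)&\leq1.1\quad\text{for all }y\in S.
\end{align}
\end{lemma}
\begin{proof}
Let $X_S$ be the set of keys with at least two edges into $S$.
Then $|X_S|\leq2|S|$.
Otherwise $S$ is non-empty, and $S$ together with $2|S|$ of these keys would form a set of $3|S|\leq3sn$ nodes that spans at least $4|S|$ edges, contrary to sparsity.
Hence, the subgraph $H$ induced on $S\cup X_S$ has at most $3sn$ nodes, and any set $U$ of its nodes spans at most $1.1|U|$ edges.

We orient $H$ fractionally, as in~\cite{Hakimi}.
Take ten copies of every edge of $H$ and eleven copies of every node.
By Hall's theorem we can match the edge copies to distinct copies of their endpoints.
For an edge $e$ of $H$ let $b(e)$ be the fraction of its copies that are matched to its bucket.
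For the other edges into $S$ let $b(e)=0$, and for the edges into $Y\setminus S$ let $b(e)=1$.

The second inequality in~\eqref{eq_ref} holds because a bucket has eleven copies.
For the same reason $\sum_i(1-b(x,i))\leq1.1$ if $x\in X_S$.
If $x\notin X_S$, this sum is at most one because $x$ has at most one edge into $S$.
\end{proof}

Our potential has one term for the buckets and one for the keys.
Let
\[
P_0=0,\qquad P_j=p_1+\cdots+p_j,\qquad w_j=j/P_j\qquad(1\leq j\leq\ell),
\]
and set $w_0=0$.
If the list of bucket $y$ reads $x_1,\ldots,x_k$, let
\[
Q_y=\sum_{j=1}^kw_j\,b(x_j,\iota(x_j)).
\]
For the random walk all $w_j$ equal $\ell$, so that $Q_y$ simply measures the agreement with the reference solution.

\begin{lemma}\label{lem_bucket}
Suppose that a key enters a full bucket $y\in S$ along the edge $e$.
Then the expected change of $Q_y$ is at least $(\ell+1)b(e)-1.1$.
\end{lemma}
\begin{proof}
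Let $f_1,\ldots,f_\ell$ be the edges along which the occupants of $y$ are stored.
The $j$-th occupant is evicted with probability $p_j$ and advances to position $j-1$ with probability $P_{j-1}$.
Hence, the expected decrease of the coefficient of $b(f_j)$ is
\[
p_jw_j+P_{j-1}(w_j-w_{j-1})=P_jw_j-P_{j-1}w_{j-1}=1.
\]
The new key receives the coefficient $w_\ell=\ell$.
The expected change therefore equals $\ell b(e)-\sum_jb(f_j)$.
Finally, $e,f_1,\ldots,f_\ell$ are distinct edges at $y$, so \eqref{eq_ref} gives $\sum_jb(f_j)\leq1.1-b(e)$.
\end{proof}

The term for the keys compensates for the dependence of a key's next choice on its previous one.
Write $b_x=(b(x,i))_{i\in[d]}$ and let $\bar b_x$ be the mean of this vector.
As $\Pi$ is irreducible and doubly stochastic, the map $g\mapsto g-\Pi g$ is a linear bijection on the space of vectors with mean zero.
Hence, there is a unique vector $g_x$ with mean zero such that
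\begin{align}\label{eq_poisson}
(\Pi b_x)(i)+(\Pi g_x)(i)-g_x(i)&=\bar b_x&&\text{for all }i\in[d],
\end{align}
and its entries are bounded in terms of $\Pi$ alone.
We define
\[
\Psi=\frac1{\ell+1}\sum_{y\in S}Q_y+\sum_{x\text{ not absent}}g_x(\iota(x)).
\]
A step alters at most one list and at most one term of the second sum, because an evicted key keeps its index.
Hence, there is a constant $D\geq1$, depending only on $d,\ell,\Pi,p$, such that $|\Psi|\leq Dn$ and any step changes $\Psi$ by at most $D$.

Let $\Psi_t$ be the potential after $t$ steps.
Let $\chi_t=0$ if step $t$ is an eviction at a bucket in $S$, and $\chi_t=1$ otherwise.
Set
\[
\xi_t=\Psi_t-\Psi_{t-1}+(D+1)\chi_t,
\]
so that $|\xi_t|\leq3D$.
Let $\mathcal F_t$ comprise the first $t-1$ steps and the adversary's decision for step $t$.

\begin{lemma}\label{lem_drift}
We have $\ex[\xi_t\mid\mathcal F_t]\geq1/12$ for all $t$.
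\end{lemma}
\begin{proof}
If step $t$ is not a call of \Move, then $\chi_t=1$ and $\xi_t\geq1$.
So suppose that the adversary calls $\Move(x)$ for a key with index $i$, and let $i'$ be the new index.
We claim that
\begin{align}\label{eq_cases}
\ex[\xi_t\mid\mathcal F_t,i']\geq b_x(i')-\frac{1.1}{\ell+1}+g_x(i')-g_x(i).
\end{align}
\begin{description}
\item[Case 1: $h_{i'}(x)$ belongs to $S$ and is full]
then \eqref{eq_cases} follows from Lemma~\ref{lem_bucket}.
\item[Case 2: $h_{i'}(x)$ lies outside $S$ or is not full]
then $\sum_{y\in S}Q_y$ does not decrease and $\chi_t=1$.
Thus, \eqref{eq_cases} follows from $D+1\geq b_x(i')$.
\end{description}
Averaging \eqref{eq_cases} over $i'$ and using \eqref{eq_poisson} and \eqref{eq_ref}, we obtain
\[
\ex[\xi_t\mid\mathcal F_t]\geq\bar b_x-\frac{1.1}{\ell+1}\geq1-1.1\left(\frac1d+\frac1{\ell+1}\right).
\]
Since $(d,\ell)\neq(2,1)$, the expression in parentheses is at most $5/6$.
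\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_drift}]
Let $L=\lceil10^5D^2\rceil$ and $N_S=\sum_{t\leq Ln}\chi_t$.
If $N_S<n$, then
\[
\sum_{t\leq Ln}\xi_t\leq2Dn+(D+1)N_S\leq4Dn\leq Ln/24.
\]
The martingale differences $\xi_t-\ex[\xi_t\mid\mathcal F_t]$ are bounded by $6D$.
Hence, Lemma~\ref{lem_drift} and Azuma's inequality show that
\[
\pr[N_S<n]\leq\exp\left(-\frac{(Ln/24)^2}{72D^2Ln}\right)\leq4^{-n}.
\]
By a union bound, with probability at least $1-2^{-n}$ we have $N_S\geq n$ for all $S$ with $|S|\leq sn$.
Suppose that this event occurs and that at most $sn$ buckets are hit.
If $S$ is the set of these buckets, then $N_S$ is exactly the number of special steps.
\end{proof}

\section{Proof of Proposition~\ref{prop_lock}}\label{sec_lock}

\noindent
A bucket that is hit many times is likely to evict all its occupants, and a key that is hit many times is likely to try all its buckets.
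The difficulty is that a node may be hit only once or twice.
We overcome it by finding a starting time from which almost every node that is hit at one time scale is hit many times at the next.

Since $\Pi$ is irreducible and $p_1>0$, we can choose an integer $R$ such that each of the following has probability at most $\eps/(2(\ell+1))$.
\begin{itemize}
\item The first $R$ transitions of the Markov chain $\Pi$ from a given initial index fail to visit some element of $[d]$.
\item Among $R$ independent draws from $p$, the value $1$ occurs fewer than $\ell$ times.
\end{itemize}
Further, let
\[
K=\lceil2J(\ell+1)(R+1)/\eps\rceil,\qquad B=2K^{2J}.
\]
For $0\leq\tau<K^{2J}$ and $0\leq j\leq2J$ let $W(\tau,j)$ be the union of the windows $\tau+1,\ldots,\tau+K^j$.
All these intervals lie within the first $BT$ steps.

We discard three kinds of nodes.
First, a node is {\em disturbed} if one of the special steps among the first $BT$ steps acts on it (for a key) or alters its list (for a bucket).
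Each special step disturbs at most two nodes.

Second, a key is {\em $\tau$-unlucky} if it is present at time $\tau T$, subsequently makes $R$ moves before it is deleted or put into a bucket directly, and the first $R$ of these moves miss some index.
A bucket is {\em $\tau$-unlucky} if it is hit at least $R$ times after time $\tau T$ and position $1$ is drawn fewer than $\ell$ times in the first $R$ of these evictions.

\begin{lemma}\label{lem_unlucky}
With probability at least $1-B\exp(-\eps n/6)$, for every $0\leq\tau<K^{2J}$ at most $\eps n$ nodes are $\tau$-unlucky.
\end{lemma}
\begin{proof}
Fix $\tau$ and condition on the first $\tau T$ steps.
We generate the subsequent choices of the rule as follows.
Each present key receives an independent trajectory of the chain $\Pi$, started at its current index.
This trajectory supplies the key's moves until it is deleted or put into a bucket directly; all other moves use fresh randomness.
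Each bucket receives an independent sequence of draws from $p$, which supplies its evictions.
An entry is revealed only when it is used, so the run has the correct distribution.

A node can be $\tau$-unlucky only if the first $R$ entries of its own sequence fail in the way described in the choice of $R$.
These failures are independent.
As there are at most $(\ell+1)n$ nodes, their expected number is at most $\eps n/2$.
The assertion follows from the Chernoff bound and a union bound over $\tau$.
\end{proof}

Third, for $0\leq j<2J$ a node is {\em $(\tau,j)$-fleeting} if it is hit during $W(\tau,j)$ but is hit at most $R$ times during $W(\tau,j+1)$.
It is {\em $\tau$-fleeting} if this happens for some $j$.
The next lemma holds in every run.

\begin{lemma}\label{lem_fleeting}
There exists $0\leq\tau<K^{2J}$ such that at most $\eps n$ nodes are $\tau$-fleeting.
\end{lemma}
\begin{proof}
Fix a node $z$ and a scale $j$.
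Split the range of $\tau$ into $K^{2J-j-1}$ segments of $K^{j+1}$ consecutive values.
We claim that in each segment there are at most $(R+1)K^j$ values $\tau$ for which $z$ is $(\tau,j)$-fleeting.

Suppose that there is such a value, and let $\tau_0$ be the least one in the segment.
Fewer than $K^j$ values in the segment exceed $\tau_0+K^{j+1}-K^j$.
For each of the remaining values $\tau$ for which $z$ is $(\tau,j)$-fleeting, we have $W(\tau,j)\subseteq W(\tau_0,j+1)$.
Hence, $W(\tau,j)$ contains one of the at most $R$ windows of $W(\tau_0,j+1)$ in which $z$ is hit.
Any one window lies in $W(\tau,j)$ for at most $K^j$ values of $\tau$.
This proves the claim.

Thus, $z$ is $(\tau,j)$-fleeting for at most a fraction $(R+1)/K$ of all $\tau$.
Summing over $z$ and $j$, we see that the number of $\tau$-fleeting nodes, averaged over $\tau$, is at most
\[
(\ell+1)n\cdot2J\cdot(R+1)/K\leq\eps n.\qedhere
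\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_lock}]
Assume that the event of Lemma~\ref{lem_unlucky} occurs and that at most $\eps n$ of the first $BT$ steps are special.
Choose $\tau$ as in Lemma~\ref{lem_fleeting}, and let $\mathcal X$ be the set of nodes that are disturbed, $\tau$-unlucky or $\tau$-fleeting.
Then $|\mathcal X|\leq4\eps n$.
For $0\leq j\leq J$ let $A_j$ be the set of buckets hit during $W(\tau,2j)$.
These sets are nested, and $A_0$ is the set of buckets hit in window $\tau+1$.

Fix $j<J$ and $y\in A_j\setminus\mathcal X$.
Only special steps change the length of a list.
Since $y$ is hit and is not disturbed, it is therefore full at time $\tau T$.
Call its $\ell$ occupants at that time its {\em original} occupants.
As $y$ is not $\tau$-fleeting, it is hit more than $R$ times during $W(\tau,2j+1)$.
As it is not $\tau$-unlucky, position $1$ is drawn in at least $\ell$ of these evictions.
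The original occupants that have not yet been evicted always form an initial segment of the list.
Hence, all of them are hit during $W(\tau,2j+1)$.

Now let $x\notin\mathcal X$ be an original occupant of $y$.
As $x$ is not $\tau$-fleeting, it is hit more than $R$ times during $W(\tau,2j+2)$.
As it is not disturbed, between any two of these hits it is stored again by a move that is itself an eviction.
Thus, the first $R$ moves of $x$ after time $\tau T$ take place during $W(\tau,2j+2)$, and each of them hits the bucket that it enters.
Since $x$ is not $\tau$-unlucky, these moves use all $d$ indices.
Consequently, all hash values of $x$ lie in $A_{j+1}$.

Different buckets have different original occupants.
Therefore,
\[
\nu(A_{j+1})\geq\ell\,|A_j\setminus\mathcal X|-|\mathcal X\cap X|\geq\ell(|A_j|-|\mathcal X|)\geq\ell(|A_j|-4\eps n),
\]
which is~\eqref{eq_lock}.
\end{proof}

\begin{thebibliography}{99}
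\bibitem{Alcantara} D.~Alcantara et al.: Building an efficient hash table on the GPU. In: GPU Computing Gems, Jade Edition. Morgan Kaufmann (2011).
\bibitem{AB} M.~Alekhnovich, E.~Ben-Sasson: Linear upper bounds for random walk on small density random 3-CNFs. SIAM J.\ Comput.\ 36 (2007).
\bibitem{BF} T.~Bell, A.~Frieze: $O(1)$ expected insertion for random walk $d$-ary cuckoo hashing up to the load threshold. arXiv:2401.14394; preliminary version in Proc.\ FOCS (2024).
\bibitem{BK} T.~Bell, W.~Kuszmaul: Fast insertion for bucketized cuckoo hashing. Preprint.
\bibitem{BCCGHZ} P.~Berenbrink, A.~Coja-Oghlan, C.~Cooper, T.~G\"otte, L.~Hintze, P.~Zakharov: WalkSAT is linear on random 2-SAT. arXiv:2412.04156 (2024).
\bibitem{CSW} J.~Cain, P.~Sanders, N.~Wormald: The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. Proc.\ SODA (2007).
\bibitem{DGMMPR} M.~Dietzfelbinger, A.~Goerdt, M.~Mitzenmacher, A.~Montanari, R.~Pagh, M.~Rink: Tight thresholds for cuckoo hashing via XORSAT. Proc.\ ICALP (2010).
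\bibitem{DW} M.~Dietzfelbinger, C.~Weidling: Balanced allocation and dictionaries with tightly packed constant size bins. Theoret.\ Comput.\ Sci.\ 380 (2007).
\bibitem{FR} D.~Fernholz, V.~Ramachandran: The $k$-orientability thresholds for $G_{n,p}$. Proc.\ SODA (2007).
\bibitem{FPSS} D.~Fotakis, R.~Pagh, P.~Sanders, P.~Spirakis: Space efficient hash tables with worst case constant access time. Theory Comput.\ Syst.\ 38 (2005).
\bibitem{FKP} N.~Fountoulakis, M.~Khosla, K.~Panagiotou: The multiple-orientability thresholds for random hypergraphs. Proc.\ SODA (2011).
\bibitem{FPS} N.~Fountoulakis, K.~Panagiotou, A.~Steger: On the insertion time of cuckoo hashing. SIAM J.\ Comput.\ 42 (2013).
\bibitem{FJ} A.~Frieze, T.~Johansson: On the insertion time of random walk cuckoo hashing. Random Structures Algorithms 54 (2019).
\bibitem{FMM} A.~Frieze, P.~Melsted, M.~Mitzenmacher: An analysis of random-walk cuckoo hashing. SIAM J.\ Comput.\ 40 (2011).
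\bibitem{FP} A.~Frieze, S.~Petti: Balanced allocation through random walk. Inform.\ Process.\ Lett.\ 131 (2018).
\bibitem{Hakimi} S.~L.~Hakimi: On the degrees of the vertices of a directed graph. J.\ Franklin Inst.\ 279 (1965).
\bibitem{HP} A.~Holroyd, J.~Propp: Rotor walks and Markov chains. Contemp.\ Math.\ 520 (2010).
\bibitem{JLR} S.~Janson, T.~{\L}uczak, A.~Ruci\'nski: Random graphs. Wiley (2000).
\bibitem{Khosla} M.~Khosla: Balls into bins made faster. Proc.\ ESA (2013).
\bibitem{KK} A.~Krapivin, W.~Kuszmaul: Optimal worst-case open addressing: braided cuckoo hashing. arXiv:2610.33229 (2026).
\bibitem{Lelarge} M.~Lelarge: A new approach to the orientation of random hypergraphs. Proc.\ SODA (2012).
\bibitem{Luczak} T.~{\L}uczak: Random trees and random graphs. Random Structures Algorithms 13 (1998).
\bibitem{Mitz} M.~Mitzenmacher: Some open questions related to cuckoo hashing. Proc.\ ESA (2009).
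\bibitem{PR} R.~Pagh, F.~Rodler: Cuckoo hashing. J.\ Algorithms 51 (2004).
\bibitem{Papa} C.~Papadimitriou: On selecting a satisfying truth assignment. Proc.\ FOCS (1991).
\bibitem{Walzer} S.~Walzer: Insertion time of random walk cuckoo hashing below the peeling threshold. Proc.\ ESA (2022); arXiv:2202.05546.
\end{thebibliography}

\end{document}
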